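\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Tt}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
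\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eu}{Eu}

\title[Electromagnetic duality for extended finite homotopy theories]{Electromagnetic duality for fully extended finite homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting maps into a $\pi$-finite spectrum defines a topological field theory. Electromagnetic duality, as formulated by Freed and Teleman, predicts that this theory changes only by an Euler theory when the spectrum is replaced by a shift of its character dual. Liu proved this for unextended theories. In this article, we prove it for fully extended theories, in every dimension and for every tangential structure, working in the usual framework given by the cobordism hypothesis and a finite path integral. The proof rests on a Stone--von Neumann theorem for higher Heisenberg groups, which makes it unnecessary to understand the action of the orthogonal group on fully dualizable objects.

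As an application, we obtain a fully extended duality exchanging group extensions with mixed twists. We also construct oriented extensions of these theories, unique up to an Euler theory, without assuming that a finite path integral exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space $Y$ is \emph{$\pi$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, all of them finite. Such a space has a \emph{homotopy cardinality}
\[
|Y|=\sum_{y\in\pi_0Y}\ \prod_{i\ge1}|\pi_i(Y,y)|^{(-1)^i},
\]
and the numbers $|\Map(W,Y)|$ for closed $d$-manifolds $W$ form the partition function of a topological field theory $Z_Y$, the \emph{finite homotopy theory} of Quinn \cite{Qui95}. For $Y=BG$ this is finite gauge theory. Freed, Hopkins, Lurie, and Teleman \cite{FHLT10} explained how a \emph{finite path integral} extends $Z_Y$ all the way down to points.

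If $Y=\Omega^\infty X$ for a $\pi$-finite spectrum $X$, the theory $Z_X\coloneqq Z_Y$ should have a second description. Write $X^\vee$ for the character dual of $X$, so that $\pi_iX^\vee=\mathrm{Hom}(\pi_{-i}X,\CC^\times)$, and put $|X|=\prod_{i\in\ZZ}|\pi_iX|^{(-1)^i}$. \emph{Electromagnetic duality} is the assertion that, on suitably oriented manifolds,
\begin{equation}\label{eq:intro}
Z_X\simeq \Eu_{|X|}\otimes Z_{\Sigma^{d-1}X^\vee},
\end{equation}
where $\Eu_r$ is the Euler theory with partition function $r^{\chi(W)}$. Let us recall what is known about it.

(1) \emph{Low dimensions.} For $d=1$ and a finite abelian group $A$, it is the Fourier transform. For $d=3$ and $X=\Sigma A$, it is the equivalence between the gauge theories of $A$ and of its Pontryagin dual, which underlies Kramers--Wannier duality \cite{FT22}.

(2) \emph{Unextended theories.} Freed and Teleman formulated the duality for $\pi$-finite spectra in all dimensions \cite[\S9.1]{FT22}. Liu \cite{Liu21} proved \eqref{eq:intro} for the theories defined on closed $(d-1)$-manifolds and bordisms between them.

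(3) \emph{The value at a point.} The higher Fourier transform of Barthel, Carmeli, Schlank, and Yanovski \cite{BCSY24} identifies the objects that the two sides of \eqref{eq:intro} assign to a point. By the cobordism hypothesis, this gives the duality on \emph{framed} manifolds.

The fully extended duality is the one used in the theory of topological symmetries, where it describes the dual symmetry of a gauged theory \cite[\S3.5]{FMT24}. To our knowledge it has not been proved. It does not follow by combining (2) and (3). A theory on unoriented manifolds, for instance, is a homotopy fixed point for an action of $O(d)$ on the space of fully dualizable objects, and no explicit description of this action is available in general. Moreover, the Fourier transform \emph{cannot} respect the fixed point structures, as the Euler factor shows.

\subsection*{Main results}
We consider theories with values in a symmetric monoidal $(\infty,d)$-category $\Cc$ which is $\CC$-linear at the top level and has $\pi$-finite colimits at all levels (Definition~\ref{def:target}). If $X$ is a $\ZZ$-module, nothing more is required of $\Cc$. For general spectra, the invertible objects of $\Cc$ must receive the duality pairing (Convention~\ref{conv:J}).

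A \emph{finite path integral} is any rule assigning extended theories to $\pi$-finite spaces with twists which is compatible with tensoring by constant twists, is given by a colimit on points, and has the expected partition functions (Definition~\ref{def:integral}). We fix one.

\begin{introthm}[Theorem~\ref{thm:main}, Proposition~\ref{prop:euler}]\label{thm:A}
Let $\xi\colon B\to BO(d)$ be a tangential structure with vector bundle $V$, let $X$ be a local system of $\pi$-finite spectra on $B$, and put $\wh X=\Sigma^{V-1}X^\vee$. There is an equivalence of fully extended theories
\[
Z_X\simeq E\otimes Z_{\wh X}\colon\Bord_d^\xi\to\Cc,
\]
where $E$ is invertible with partition function $|X|^{\chi(W)}$. Moreover, $E\simeq\Eu_{|X|}$ in either of the following cases:
\begin{enumerate}[(a)]
\item the Picard spectrum of $\Cc$ is the connective cover of $\Sigma^dI_{\CC^\times}$;
\item the path integral is computed by colimits on manifolds of dimension less than $d$.
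\end{enumerate}
\end{introthm}

No orientability is assumed, since the tangent bundle is built into $\wh X$. When $V$ is oriented with respect to $X$, we have $\wh X\simeq\Sigma^{d-1}X^\vee$ and recover \eqref{eq:intro}.

The proof uses symmetry. The group $\Omega^\infty X$ acts on $Z_X$ by translating fields, and $\Omega^\infty\wh X$ acts by multiplying with characters. Together they generate a higher Heisenberg group, which also acts on $Z_{\wh X}$ with the roles reversed. This group has essentially one representation:

\begin{introthm}[Theorem~\ref{thm:svn}]\label{thm:B}
Every representation of the Heisenberg group of $X$ in $\Cc$ on which the center acts by scalars is of the form $c\otimes Z_X(\mathrm{pt})$, for an object $c$ that is unique up to contractible choice.
\end{introthm}

Whatever the action of $O(d)$ may be, two fixed point structures on $Z_X(\mathrm{pt})$ that are compatible with the Heisenberg action can therefore differ only by an invertible theory. The idea of deducing abelian duality from the Stone--von Neumann theorem is classical for Hilbert spaces; see Freed--Moore--Segal \cite{FMS07}. What is new here is that its higher analogue supplies all the coherences of a fully extended equivalence.

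\subsection*{Applications}
The equivalence of Theorem~\ref{thm:A} is Heisenberg equivariant, so it persists in the presence of background fields. It then exchanges extensions by $X$ with twists by $\wh X$ (Example~\ref{ex:extensions}). This is a fully extended form, in all dimensions, of the mechanism behind the results of Naidu \cite{Nai07} and Uribe \cite{Uri17} on pointed fusion categories and of Tachikawa \cite{Tac20} on gauging finite subgroups.

Theorem~\ref{thm:B} also yields a construction of the theories themselves:

\begin{introthm}[Theorem~\ref{thm:existence}]\label{thm:C}
Let $d\ge2$. Assume that $\Cc$ has duals and that $\Omega^{d-1}\Cc$ has no non-trivial invertible objects. Then the oriented $(d-1)$-dimensional theory defined by the colimit over $\Omega^\infty X$ extends to dimension $d$, compatibly with its Heisenberg symmetry. The extension is unique up to an Euler theory, and the extensions for $X$ and $\wh X$ agree up to an Euler theory.
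\end{introthm}

\subsection*{What is assumed}
All of our results on field theories use the cobordism hypothesis, whose proof is sketched in \cite{Lur09}. Theorem~\ref{thm:A} moreover takes a finite path integral as given, as one must in order to state \eqref{eq:intro} for extended theories. Its construction is outlined in \cite{FHLT10} and carried out for $d=1$ in \cite{Har20}. We do not construct it here, and we use only the properties in Definition~\ref{def:integral}. Theorem~\ref{thm:B} uses neither input, and Theorem~\ref{thm:C} does not use a path integral.

\section{Recollections on extended field theories}

We fix $d\ge1$. The word `category' refers to an $(\infty,1)$-category, and $\CC^\times$ is always discrete.

\subsection{Targets}
A category with limits and colimits indexed by $\pi$-finite spaces is \emph{$\infty$-semiadditive} if the inductively defined norm maps $\colim_Y\to\lim_Y$ of Hopkins and Lurie are equivalences for all $\pi$-finite $Y$. Then $f_!\simeq f_*$ for every map of spaces $f$ with $\pi$-finite fibers. The norm is intrinsic to the category and commutes with base change, so it is also available for sections of a bundle of such categories; see \cite[\S4]{HL13} and \cite[\S3]{CLL24}. We write $\one[Y]$ and $\one^Y$ for the constant colimit and limit of the unit.

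For a symmetric monoidal $(\infty,d)$-category $\Cc$ and $1\le k\le d$, let $\Cc_k=\Omega^{d-k}\Cc$ be the symmetric monoidal $(\infty,k)$-category of iterated endomorphisms of the unit. Let $\Aa_k$ be its underlying category, and put $\Aa=\Aa_d$. For $k\ge2$ we write $\hom(a,b)$ for the underlying categories of morphisms in $\Cc_k$. Thus $\hom(\one,\one)=\Aa_{k-1}$, with composition given by the tensor product.

\begin{definition}[Target]\label{def:target}
We call $\Cc$ a \emph{target} if the following conditions are satisfied:
\begin{enumerate}[(1)]
\item $\Aa_1$ is an ordinary additive $\CC$-linear symmetric monoidal category with $\mathrm{End}(\one)=\CC$.
\item Each $\Aa_k$ is $\infty$-semiadditive, and its tensor product preserves $\pi$-finite colimits in each variable.
\item For $k\ge2$, the categories $\hom(a,b)$ have $\pi$-finite colimits, which are preserved by composition in each variable, and $\hom(-,b)$ sends $\pi$-finite colimits in $\Aa_k$ to limits of categories.
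\end{enumerate}
\end{definition}

For example, one may start with vector spaces or super vector spaces and repeatedly pass to presentable module categories \cite{Ste20}.

We fix a target $\Cc$ and write $\pic\Cc$ for its connective spectrum of invertible objects. It is $d$-truncated with $\pi_d=\CC^\times$, and $\Omega^{\infty+d-k}\pic\Cc=\Pic(\Aa_k)$.

\begin{convention}\label{conv:J}
We treat two cases at once. Either $R=\ZZ$ and $J=H\CC^\times$, or $R=\Sph$ and $J=I_{\CC^\times}$ is the character dual of the sphere. For an $R$-module $X$, the module $X^\vee=\hom_R(X,J)$ is its character dual. From now on, all $\pi$-finite spectra are $R$-modules; they need not be connective. We fix a map of spectra
\[
\omega\colon\tau_{\ge0}\Sigma^dJ\to\pic\Cc
\]
that is the identity on $\pi_d$, and we also write $\omega$ for its loopings $\Omega^\infty\Sigma^kJ\to\Pic(\Aa_k)$.
\end{convention}

For $R=\ZZ$ every target has such a map, namely the $d$-connective cover of $\pic\Cc$. For $R=\Sph$ it is extra structure. The targets proposed in \cite[\S5.3]{FH21} are those for which it is an equivalence.

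\subsection{Field theories as sections}
For $\xi\colon B\to BO(d)$, a \emph{$\xi$-theory} is a symmetric monoidal functor $\Bord^\xi_d\to\Cc$. A point $V\in BO(d)$ is itself a tangential structure. The spaces $\Tt_V$ of $V$-theories form a bundle $\Tt$ of $E_\infty$-monoids over $BO(d)$. We will use the following two results.

\begin{enumerate}[(1)]
\item \emph{The cobordism hypothesis} \cite[Theorems~2.4.6 and~2.4.18]{Lur09}. The space of $\xi$-theories is the space of sections of $\xi^*\Tt$. Evaluation at a point identifies $\Tt_{\RR^d}$ with the union of components of $\Aa^\simeq$ formed by the fully dualizable objects.
\item \emph{Invertible theories} \cite{GMTW09,SP24}. The space of invertible $\xi$-theories is $\Map(\Sigma^dB^{-\xi},\pic\Cc)$, naturally in $\xi$. In particular, the units of $\Tt_V$ are $\Omega^\infty\Sigma^{V-d}\pic\Cc$. The partition function on $W$ is obtained by evaluating on the class $[W]\in\pi_0B^{-\xi}$.
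\end{enumerate}

Put $U_V=\Omega^\infty\Sigma^VJ$. By (2), $\omega$ induces a map of bundles of $E_\infty$-monoids $U\to\Tt$.

\begin{example}[Euler theories]\label{ex:euler}
Composing $r\in\CC^\times=\pi_0J$ with $S^0\to S^V$ gives a section of $U$. The associated invertible theory $\Eu_r$ has partition function $r^{\chi(W)}$. It is the image of the twisted Euler class in $H^d(B;\ZZ^{w_1})$ under $r\colon\ZZ\to\CC^\times$. For odd $d$ this class has order at most $2$, so $\Eu_r=\Eu_{\sqrt r}^{\otimes2}$ is trivial.
\end{example}

\subsection{Finite path integrals}
Let $\Fam_V$ be the space of pairs $(Y,\lambda)$ consisting of a $\pi$-finite space $Y$ and a map $\lambda\colon Y\to U_V$. The group $U_V$ acts on $\Fam_V$ by translating $\lambda$, and on $\Tt_V$ by tensoring.

\begin{definition}[Finite path integral]\label{def:integral}
A \emph{finite path integral} is a $U$-equivariant map $\int\colon\Fam\to\Tt$ of bundles over $BO(d)$ with the following properties:
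\begin{enumerate}[(1)]
\item Over $\RR^d$, it is $U$-equivariantly homotopic to $(Y,\lambda)\mapsto\colim_Y\omega\lambda$.
\item Let $Y\to B$ be a family of $\pi$-finite spaces with trivial twist. On a closed $\xi$-manifold $W$, the resulting $\xi$-theory $Z_Y$ takes the value $|\Gamma(W;Y)|$, the cardinality of the space of sections of $Y$ over $W$.
\end{enumerate}
\end{definition}

These are the basic properties of the construction described in \cite{FHLT10}. Below the top dimension, the colimit formula can be made coherent in the tangential structure:

\begin{construction}\label{con:oplax}
Suppose that $\Cc$ has duals. For $V'\in BO(d-1)$, let $\Aa_{V'}$ be the symmetric monoidal category of $(d-1)$-dimensional $V'$-theories with values in $\Cc$ and oplax transformations between them \cite{JFS17}. Every $1$-morphism of $\Cc$ is $(d-1)$-times adjunctible, and hence is $(d-1)$-dualizable as an object of the oplax arrow category by \cite[Theorem~7.6]{JFS17}. The cobordism hypothesis therefore identifies $\Aa_{\RR^{d-1}}$ with $\Aa$, and $\Tt_{V'\oplus\RR}$ with the core of $\Aa_{V'}$. Taking colimits in the categories $\Aa_{V'}$ defines a $U$-equivariant map
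\[
\textstyle\int^\flat\colon\Fam|_{BO(d-1)}\to\Tt|_{BO(d-1)}.
\]
We say that a finite path integral is \emph{computed by colimits below the top dimension} if $\Cc$ has duals and its restriction to $BO(d-1)$ is $U$-equivariantly homotopic to $\int^\flat$.
\end{construction}

\section{The Fourier transform}

In this section we show that the Fourier transform is invertible at every categorical level of a target. For presentable categories, results of this kind are due to \cite{BCSY24}. Since our targets need not be presentable, we give a direct proof.

\subsection{Matrices}
A \emph{kernel} between $\pi$-finite spaces $Y$ and $Y'$ is a local system $K\colon Y\times Y'\to\Aa_k$. Kernels are composed by convolution,
\[
(K*K')(y,y'')=\colim_{y'\in Y'}K(y,y')\otimes K'(y',y''),
\]
with units $\Delta_!\one$. A kernel defines a functor
\[
\Phi_K\colon\Aa_k^Y\to\Aa_k^{Y'},\qquad\Phi_K(F)(y')=\colim_{y\in Y}F(y)\otimes K(y,y').
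\]
Convolution corresponds to composition, so $\Phi_K$ is an equivalence whenever $K$ has a convolution inverse.

\begin{lemma}\label{lem:matrix}
Let $k\ge2$, let $F\colon Y\to\Aa_k$ be a local system on a $\pi$-finite space, and let $i_y\colon F(y)\to c$ be its colimit cocone. There is a cone $p_y\colon c\to F(y)$ with
\[
p_{y'}i_y\simeq\colim_{\gamma\colon y\to y'}F(\gamma)\qquad\text{and}\qquad\colim_{y\in Y}i_yp_y\simeq\mathrm{id}_c.
\]
For every object $b$ it induces an equivalence $\hom(b,c)\simeq\lim_y\hom(b,F(y))$.
\end{lemma}

\begin{proof}
Since $\hom(c,F(y'))\simeq\lim_y\hom(F(y),F(y'))$, the first formula defines $p_{y'}$, naturally in $y'$. For fixed $y$, the space of pairs $(y',\gamma\colon y\to y')$ is contractible. Hence
\[
\Big(\colim_{y'}i_{y'}p_{y'}\Big)i_y\simeq\colim_{(y',\gamma)}i_{y'}F(\gamma)\simeq i_y
\]
naturally in $y$, which proves the second formula. Now consider the functors $g\mapsto(p_yg)_y$ and $(g_y)_y\mapsto\colim_yi_yg_y$. One composite is the identity by the second formula. The other is the identity by the first formula and the same contractibility.
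\end{proof}

In particular $\one[Y]\simeq\one^Y$, and a morphism $f\colon\one[Y]\to\one^{Y'}$ in $\Aa_k$ is the same thing as its \emph{matrix} $(p_{y'}fi_y)$, a kernel with values in $\Aa_{k-1}$. By the two formulas, composition corresponds to convolution and identities correspond to the kernels $\Delta_!\one$. Thus $f$ is an equivalence if its matrix has a convolution inverse.

\begin{lemma}\label{lem:vanishing}
Let $Y$ be $\pi$-finite, and let $\lambda\colon Y\to\Pic(\Aa_k)$ induce a non-trivial character $\pi_k(Y,y)\to\CC^\times$ for every $y\in Y$. Then $\colim_Y\lambda=0$.
\end{lemma}

\begin{proof}
Write $c$ for the colimit. If $k=1$, each $i_y$ satisfies $i_y=\zeta i_y$ for some scalar $\zeta\ne1$. So all $i_y$ vanish, and $c=0$.

Let $k\ge2$. We claim that $p_{y'}i_y$ is an initial object of $\hom(\lambda(y),\lambda(y'))$ for all $y,y'$. This is clear if $y$ and $y'$ lie in different components, so let $y=y'$. Tensoring with $\lambda(y)^{-1}$ identifies $p_yi_y$ with the colimit of $\Omega\lambda\colon\Omega_yY\to\Pic(\Aa_{k-1})$. This is a loop map which is non-trivial on $\pi_{k-1}$ at the constant loop, hence at every loop. The claim follows by induction.

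By Lemma~\ref{lem:matrix}, each $i_y$ is then initial, and so is $\mathrm{id}_c$. Therefore every object of every category $\hom(c,b)$ is initial, which means that $c=0$.
\end{proof}

\subsection{Fourier inversion}
Let $M$ and $M'$ be $\pi$-finite spectra. We call a pairing $\langle-,-\rangle\colon M\otimes M'\to\Sigma^kJ$ \emph{perfect} if all induced pairings $\pi_iM\times\pi_{k-i}M'\to\CC^\times$ are perfect. This property is preserved by exchanging the factors, by changing the sign, and by shifting. We omit $\Omega^\infty$ when a spectrum is used to index a limit or colimit.

\begin{proposition}\label{prop:fourier}
Let $1\le k\le d$.
\begin{enumerate}
\item[$(a_k)$] For every perfect pairing $N\otimes N'\to\Sigma^{k-1}J$, the morphism $\one[N]\to\one^{N'}$ in $\Aa_k$ with components $\omega\langle x,y\rangle\in\Aut(\one)$ is an equivalence.
\item[$(b_k)$] For every perfect pairing $M\otimes M'\to\Sigma^kJ$, the kernel $L(x,y)=\omega\langle x,y\rangle\in\Pic(\Aa_k)$ has a convolution inverse. In particular, $\Phi_L\colon\Aa_k^M\to\Aa_k^{M'}$ is an equivalence.
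\end{enumerate}
\end{proposition}

\begin{proof}
As $\Aa_1$ is an ordinary category, the morphism in $(a_1)$ is given by the character table of $\pi_0N$, which is invertible. The implication $(b_k)\Rightarrow(a_{k+1})$ is the observation following Lemma~\ref{lem:matrix}. It remains to prove $(a_k)\Rightarrow(b_k)$.

Consider the local system $C(x)=\colim_{y\in M'}L(x,y)$ on $\Omega^\infty M$, and let $e\colon\mathrm{pt}\to\Omega^\infty M$ be the base point. The fold map $C(0)=\one[M']\to\one$ is adjoint to a map $C\to e_*\one$. We claim that this is an equivalence.

At the base point it is the map $\one[M']\to\one^{\Omega M}$ whose component at a loop is the monodromy of $C$ along that loop, followed by the fold map. Up to sign, this is the morphism of $(a_k)$ for the perfect pairing of $M'$ with $\Sigma^{-1}M$. If instead $x$ is non-zero in $\pi_0M$, then $(e_*\one)(x)=0$. In this case the infinite loop map $\langle x,-\rangle$ induces a non-trivial character of $\pi_kM'$, so $C(x)=0$ by Lemma~\ref{lem:vanishing}. This proves the claim.

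By semiadditivity, $C\simeq e_!\one$. Put $L'(y,x)=L(x,y)^{-1}$. Then $L*L'$ is the pullback of $C$ along $(x,x')\mapsto x-x'$, which is $\Delta_!\one$ by base change. Exchanging the roles of $M$ and $M'$ gives $L'*L\simeq\Delta_!\one$.
\end{proof}

\section{A higher Stone--von Neumann theorem}

Let $X$ be a $\pi$-finite spectrum, let $V\in BO(d)$, and put $\wh X=\Sigma^{V-1}X^\vee$. We will describe the Heisenberg group of $X$ through its classifying space. This is the analogue of the classifying space for topological T-duality of Bunke and Schick \cite{BS05}.

\begin{construction}[The Heisenberg space]\label{con:heisenberg}
Let $G=\Omega^\infty\tau_{\ge1}\Sigma X$ and $\wh G=\Omega^\infty\tau_{\ge1}\Sigma\wh X$ be the classifying spaces of $\Omega^\infty X$ and $\Omega^\infty\wh X$. Evaluation gives a pairing
\[
\langle-,-\rangle\colon G\wedge\wh G\to\Omega^\infty\Sigma^{V+1}J.
\]
Let $H$ be the space of triples $h=(P,\wh P,\nu)$, where $P\in G$, $\wh P\in\wh G$, and $\nu$ is a path from $\langle P,\wh P\rangle$ to $0$. The loop space $U_V$ acts on $H$ by concatenation with $\nu$. Since $G\times\wh G$ is connected, $H\to G\times\wh G$ is a principal $U_V$-bundle.

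Let $Q_P$ be the space of paths from $0$ to $P$, and let $\wh Q_{\wh P}$ be the space of paths from $0$ to $\wh P$. These spaces are $\pi$-finite. For $h$ as above, they carry twists
\[
\lambda_h\colon Q_P\to U_V,\quad x\mapsto\langle x,\wh P\rangle\cdot\nu,
\qquad\qquad
\wh\lambda_h\colon\wh Q_{\wh P}\to U_V,\quad\wh x\mapsto\langle P,\wh x\rangle\cdot\nu.
\]
We obtain $U_V$-equivariant maps $q,\wh q\colon H\to\Fam_V$, given by $q(h)=(Q_P,\lambda_h)$ and $\wh q(h)=(\wh Q_{\wh P},\wh\lambda_h)$. They send the base point $h_0=(0,0,\mathrm{const})$ to $\Omega^\infty X$ and $\Omega^\infty\wh X$ with trivial twists. The whole construction is natural in the pair $(V,X)$.
\end{construction}

For the rest of this section let $V=\RR^d$ and $U=U_V$. The category $\Fun^U(H,\Aa)$ of $U$-equivariant functors is the category of representations of the Heisenberg group on which the center acts by scalars. It contains the two \emph{Schr\"odinger representations}
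\[
S(h)=\colim_{Q_P}\omega\lambda_h,\qquad\wh S(h)=\colim_{\wh Q_{\wh P}}\omega\wh\lambda_h.
\]

\begin{theorem}\label{thm:svn}
The functor $\Aa\to\Fun^U(H,\Aa)$, $c\mapsto c\otimes S$, is an equivalence.
\end{theorem}

\begin{proof}
We first take the Fourier transform in the direction of $\wh G$, and then take sections over $G$.

Put $M=\tau_{\le d-1}X$ and $M'=\Sigma^dM^\vee$. Then $M'\simeq\tau_{\ge1}\Sigma\wh X$, so $\wh G=\Omega^\infty M'$, and $\langle P,\wh P\rangle$ depends only on the image $\bar P\in\Omega^\infty\Sigma M$ of $P$. Let $\bar Q_P$ be the space of paths from $0$ to $\bar P$. The formula for $\lambda_h$ defines a map $\bar\lambda_h\colon\bar Q_P\to U$, which restricts to $\lambda_h$ along the evident map $e_P\colon Q_P\to\bar Q_P$. Writing $H_P$ for the fiber of $H\to G$ over $P$, we obtain functors
\[
\Psi_P\colon\Aa^{\bar Q_P}\to\Fun^U(H_P,\Aa),\qquad\Psi_P(F)(h)=\colim_{x\in\bar Q_P}F(x)\otimes\omega\bar\lambda_h(x),
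\]
naturally in $P\in G$.

For $P=0$ we have $\bar Q_0=\Omega^\infty M$ and $H_0=\wh G\times U$. Thus $\Psi_0$ is the Fourier transform $\Aa^M\to\Aa^{M'}$, an equivalence by Proposition~\ref{prop:fourier}$(b_d)$. As $G$ is connected, every $\Psi_P$ is an equivalence. Passing to the limit over $G$ gives an equivalence
\[
\Psi\colon\Aa^K\xrightarrow{\ \sim\ }\Fun^U(H,\Aa),
\]
where $K$ is the total space of the family $\bar Q_P$. This is the fiber of $G\to\Omega^\infty\Sigma M$, so $K\simeq\Omega^\infty N$ for $N=\tau_{\ge d+1}\Sigma X$.

The total space of the family $Q_P$ is contractible. Hence the maps $e_P$ assemble to a map $e\colon\mathrm{pt}\to K$. Base change and the projection formula for the $e_P$ give $\Psi(e_!c)\simeq c\otimes S$, naturally in $c$. It remains to show that $e_!\colon\Aa\to\Aa^K$ is an equivalence.

The homotopy groups of $\Sigma^dN^\vee$ lie in negative degrees, so its underlying space is contractible. Proposition~\ref{prop:fourier}$(b_d)$ for $N$ therefore says that $\colim_K\colon\Aa^K\to\Aa$ is an equivalence. Since $\colim_K\circ\,e_!\simeq\mathrm{id}$, so is $e_!$.
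\end{proof}

\begin{construction}\label{con:intertwiner}
Let $h\in H$, $x\in Q_P$, and $\wh x\in\wh Q_{\wh P}$. The square $\langle x,\wh x\rangle$ is constant on two adjacent sides, and so it is a homotopy between the paths $\langle x,\wh P\rangle$ and $\langle P,\wh x\rangle$. It gives a path $\lambda_h(x)\simeq\wh\lambda_h(\wh x)$ in $U$, naturally in $(h,x,\wh x)$ and $U$-equivariantly. Applying $\omega$ and then inverting the norm, we obtain a morphism
\[
\mathfrak F\colon S=\colim_{Q}\omega\lambda\longrightarrow\lim_{\wh Q}\omega\wh\lambda\simeq\colim_{\wh Q}\omega\wh\lambda=\wh S
\]
in $\Fun^U(H,\Aa)$.
\end{construction}

\begin{lemma}\label{lem:intertwiner}
The morphism $\mathfrak F\colon S\to\wh S$ is an equivalence.
\end{lemma}

\begin{proof}
Since $H/U=G\times\wh G$ is connected, it suffices to check this at $h_0$. There the first map is, up to sign, the morphism $\one[X]\to\one^{\wh X}$ of Proposition~\ref{prop:fourier}$(a_d)$ for the evaluation pairing.
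\end{proof}

\section{Electromagnetic duality}

Fix a finite path integral, a tangential structure $\xi\colon B\to BO(d)$ with vector bundle $V$, and a local system $X$ of $\pi$-finite spectra on $B$. We may treat the components of $B$ separately, so we assume that $B$ is connected. Then $|X|$ is a single number.

Applying Construction~\ref{con:heisenberg} fiberwise gives a bundle $H_B\to B$ with fibers $H_b$ and a section $h_0$. We regard $H_B\to B\to BO(d)$ as a tangential structure. It carries two theories
\[
\textstyle Z=\int\circ\,q\qquad\text{and}\qquad\wh Z=\int\circ\,\wh q,
\]
whose restrictions along $h_0$ are $Z_X$ and $Z_{\wh X}$. The following is the main result of this article.

\begin{theorem}\label{thm:main}
There are an invertible $\xi$-theory $E$ and an equivalence of $H_B$-theories
\[
Z\simeq E\otimes\wh Z,
\]
both compatible with pullback in $B$. In particular, $Z_X\simeq E\otimes Z_{\wh X}$ as $\xi$-theories. For every closed $\xi$-manifold $W$ of dimension $d$, we have $E(W)=|X|^{\chi(W)}$.
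\end{theorem}

\begin{proof}
Let $\Mm\to B$ be the bundle with fibers
\[
\Mm_b=\Map^{U_{\xi(b)}}\big(H_b,\Tt_{\xi(b)}\big).
\]
Since $q$, $\wh q$, and $\int$ are $U$-equivariant, $Z$ and $\wh Z$ are sections of $\Mm$. By the cobordism hypothesis, a homotopy between sections of $\Mm$ induces an equivalence of $H_B$-theories.

Let $\Tt^0\subseteq\xi^*\Tt$ be the subbundle of unit components. As $U$ acts through the $E_\infty$-monoid $\Tt$, tensoring defines a map of bundles
\[
\mu\colon\Tt^0\to\Mm,\qquad c\mapsto c\otimes Z.
\]
We claim that each $\mu_b$ is an equivalence onto the component of $\wh Z_b$. To see this, choose an isomorphism $\xi(b)\cong\RR^d$. It identifies $\Tt^0_b$ with the unit component of $\Aa^\simeq$, and $\Mm_b$ with a union of components of $\Fun^U(H_b,\Aa)^\simeq$. By Definition~\ref{def:integral}(1), it identifies $Z_b$ with $S$ and $\wh Z_b$ with $\wh S$. Theorem~\ref{thm:svn} shows that $\mu_b$ is an equivalence onto the component of $S$, and this component contains $\wh S$ by Lemma~\ref{lem:intertwiner}. This proves the claim.

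Consequently, the space of lifts of the section $\wh Z$ along $\mu$ is contractible. A lift is a section of $\Tt^0$, hence an invertible $\xi$-theory, and we let $E$ be its inverse. This gives the equivalence. It is compatible with pullback by uniqueness.

To compute the partition function, let $A=\Gamma(W;X)$ be the spectrum of sections of $X$ over $W$. The size $|-|$ of $\pi$-finite spectra is multiplicative in cofiber sequences, so a cell decomposition of $W$ gives $|A|=|X|^{\chi(W)}$. By Atiyah duality,
\[
\Gamma(W;\wh X)=\Sigma^{-1}\lim_W\big(\Sigma^{TW}X^\vee\big)\simeq\Sigma^{-1}\colim_WX^\vee\simeq\Sigma^{-1}A^\vee.
\]
Definition~\ref{def:integral}(2) now yields
\[
Z_X(W)=\prod_{i\ge0}|\pi_iA|^{(-1)^i},\qquad Z_{\wh X}(W)=\prod_{i\ge0}|\pi_{-1-i}A|^{(-1)^i}.
\]
Both numbers are non-zero, and their ratio $E(W)$ is $|A|$.
\end{proof}

In a general target, an invertible theory need not be determined by its partition function. The next result completes the proof of Theorem~\ref{thm:A}.

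\begin{proposition}\label{prop:euler}
We have $E\simeq\Eu_{|X|}$ in each of the following cases:
\begin{enumerate}[(a)]
\item $R=\Sph$ and $\omega$ is an equivalence;
\item the path integral is computed by colimits below the top dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
By compatibility with pullback, we may assume that we are in the universal case $B=BO(d)\times B_0$, where $B_0=B\Aut_R(X_b)$.

(a) Here equivalence classes of invertible $\xi$-theories are characters of $\pi_0B^{-\xi}$. The cofiber sequence $MTO(d+1)\to\Sigma^\infty_+BO(d+1)\to MTO(d)$ of \cite[\S3]{GMTW09} gives an exact sequence
\[
\ZZ\to\pi_0B^{-\xi}\to\mathfrak N_d(B_0)\to0,
\]
where $\mathfrak N_*$ is unoriented bordism and $1\in\ZZ$ maps to the class of $S^d$. So $\pi_0B^{-\xi}$ is generated by classes of closed manifolds. The claim follows because $E$ and $\Eu_{|X|}$ have the same partition function.

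(b) The sphere bundle $S(V)\to B$ is the pullback of $BO(d-1)\to BO(d)$. Over $S(V)$, the sections $Z$ and $\wh Z$ are therefore given by colimits in the bundle of categories from Construction~\ref{con:oplax}. Construction~\ref{con:intertwiner} uses only colimits, limits, the norm, and the map from $U$ to the invertible objects, so it can be carried out in this bundle. The resulting morphism $Z\to\wh Z$ is fiberwise an equivalence by Lemma~\ref{lem:intertwiner}. It is thus a homotopy of sections of $\Mm$ over $S(V)$. By uniqueness of the lift, $E$ is trivial over $S(V)$.

The cofiber sequence $S(V)_+\to S^0\to S^V$ gives a fiber sequence
\[
\Gamma\big(B;\Sigma^{-d}\pic\Cc\big)\to\Gamma\big(B;\Sigma^{V-d}\pic\Cc\big)\to\Gamma\big(S(V);\Sigma^{V-d}\pic\Cc\big).
\]
The underlying space of the first term is $\Map(B,\CC^\times)=\CC^\times$, and the first map sends $r$ to $\Eu_r$. Hence $E\simeq\Eu_r$ for some $r$. If $d$ is even, evaluating on $\RR P^d$ gives $r=|X|$. If $d$ is odd, both $\Eu_r$ and $\Eu_{|X|}$ are trivial by Example~\ref{ex:euler}.
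\end{proof}

\section{Examples and applications}

\subsection{Higher gauge theories}
In the following examples, $E$ denotes the invertible theory of Theorem~\ref{thm:main}.

\begin{example}[Higher form gauge theories]
Let $A$ be a finite abelian group with dual group $A^*$, and let $X=\Sigma^nHA$. We may take $R=\ZZ$, so that every target is allowed. On oriented manifolds we obtain a fully extended equivalence
\[
Z_{K(A,n)}\simeq E\otimes Z_{K(A^*,\,d-1-n)},\qquad E(W)=|A|^{(-1)^n\chi(W)}.
\]
The same holds on unoriented manifolds once $A^*$ is twisted by the orientation character.
\end{example}

\begin{example}[Generalized cohomology]
Let $R=\Sph$, let $X$ be a $\pi$-finite module over a commutative ring spectrum $\Lambda$, and suppose that $V$ is $\Lambda$-oriented. The Thom isomorphism identifies $\wh X$ with the constant local system $\Sigma^{d-1}X^\vee$. We obtain the fully extended form of the main theorem of \cite{Liu21}.
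\end{example}

\begin{example}[Extensions and twists]\label{ex:extensions}
A section of $H_B\to B$ consists of an $\Omega^\infty X$-torsor $P$ over $B$, an $\Omega^\infty\wh X$-torsor $\wh P$, and a trivialization of their product. Restricting Theorem~\ref{thm:main} along this section shows that summing over sections of $P$ with the twist determined by $\wh P$ agrees, up to $E$, with summing over sections of $\wh P$ with the twist determined by $P$.

For instance, let $1\to A\to\Gamma\to K\to1$ be an extension of finite groups with abelian kernel and class $\epsilon\in H^2(K;A)$. Take $B=BSO(d)\times BK$, $X=\Sigma HA$, $P=\epsilon$, and $\wh P=0$. On oriented manifolds with a $K$-bundle, the first theory sums over lifts to $\Gamma$-bundles. The second sums over $A^*$-valued cocycles $\beta$ of degree $d-2$, weighted by $\langle\epsilon\cup\beta,[W]\rangle$. These theories agree as fully extended theories up to $E$, as predicted in \cite{Tac20}. For $d=3$ and general $\wh P$, the triples $(P,\wh P,\nu)$ are the data that appear in the Morita classification of pointed fusion categories \cite{Nai07,Uri17}.
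\end{example}

\subsection{Uniqueness and existence}
The argument for Theorem~\ref{thm:main} also shows that the theories $Z_X$ hardly depend on how they are constructed.

\begin{corollary}
The theories $Z_X$ defined by two finite path integrals differ by an invertible theory with trivial partition function. If $R=\Sph$ and $\omega$ is an equivalence, they are equivalent.
\end{corollary}

\begin{proof}
Both path integrals give sections of $\Mm$ that lie fiberwise in the component of $S$. So one lifts along the map $\mu$ defined by the other. Their partition functions agree and are non-zero by Definition~\ref{def:integral}(2). The last claim follows as in Proposition~\ref{prop:euler}(a).
\end{proof}

Finally, we drop the assumption that a finite path integral is given. Suppose that $\Cc$ has duals, let $B=BSO(d)$, and let $X$ be constant. The bundle $\Mm\to B$ is still defined. Construction~\ref{con:oplax} provides two sections $Z^\flat=\int^\flat\circ\,q$ and $\wh Z^\flat=\int^\flat\circ\,\wh q$ of it over $S(V)=BSO(d-1)$. They are the oriented $(d-1)$-dimensional theories of $X$ and $\wh X$, together with their Heisenberg symmetry.

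\begin{theorem}\label{thm:existence}
Let $d\ge2$, and assume in addition that every invertible object of $\Aa_1$ is isomorphic to $\one$. Then $Z^\flat$ extends to a section of $\Mm$ over $BSO(d)$. The space of extensions is a torsor under $\CC^\times$, which acts by tensoring with Euler theories. The same holds for $\wh Z^\flat$, and any extensions of $Z^\flat$ and $\wh Z^\flat$ differ by an Euler theory.
\end{theorem}

\begin{proof}
The base $B$ is simply connected and the fibers of $S(V)\to B$ are connected. Hence the components of the fibers of $\Mm$ that meet $Z^\flat$ form a subbundle with connected fibers. By Theorem~\ref{thm:svn}, it is a torsor under
\[
\Tt^0=\Omega^\infty\Sigma^{V-d}\tau_{\ge1}\pic\Cc,
\]
and $Z^\flat$ trivializes this torsor over $S(V)$.

By the cofiber sequence $S(V)_+\to S^0\to S^V$, torsors under $\Tt^0$ with a trivialization over $S(V)$ are classified by the space
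\[
\Omega^\infty\Gamma\big(B;\Sigma^{1-d}\tau_{\ge1}\pic\Cc\big)=\Map\big(B,\Pic(\Aa_1)\big).
\]
Extensions of $Z^\flat$ are paths in this space from our torsor to the trivial one. By assumption $\Pic(\Aa_1)=B\CC^\times$, and $B$ is simply connected, so the space is $B\CC^\times$. Extensions therefore exist and form a torsor under $\CC^\times$. This group acts through the map induced by $S^0\to S^V$, that is, by Euler theories.

As in the proof of Proposition~\ref{prop:euler}(b), Construction~\ref{con:intertwiner} gives a homotopy $Z^\flat\simeq\wh Z^\flat$. It identifies the two spaces of extensions, which proves the remaining claims.
\end{proof}

If a finite path integral is computed by colimits below the top dimension, its theory $Z$ is one of these extensions. In that case Theorem~\ref{thm:existence} recovers $Z_X$ up to an Euler theory, and for odd $d$ it recovers $Z_X$ itself.

\end{document}
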